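\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Many-to-one job markets without stable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper is about von Neumann--Morgenstern stable sets in many-to-one assignment markets. Every one-to-one assignment game is known to have a stable set. We prove that existence is lost when firms can hire several workers, and that the failure is robust: there is a non-empty open set of valuation matrices, each with a unique optimal matching and a dominant diagonal, whose games have no stable set. Capacities in these markets are at most four. With zero-one valuations capacity two is enough, and the stable sets can reproduce the kernels of any directed graph.

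We also answer the question of Atay, N\'u\~nez and Solymosi on the stability of the core. When the optimal matching is unique, the core is stable if and only if the diagonal is dominant and no firm with several positions values a worker it does not employ. Without uniqueness, deciding core stability is coNP-hard.
\end{abstract}

\section{Introduction}

We study a job market in which every firm has a fixed number of positions and every worker can take at most one job. Each firm-worker pair generates a known income, which is divided by means of a salary, and the incomes generated in a firm add up. The worth of a coalition is the largest income its members can produce by matching among themselves. The core of this game is non-empty and consists of the competitive payoffs. However, an allocation outside the core need not be dominated by one inside it. The solution of \cite{vnm44} asks for more: a \emph{stable set} is a set of imputations that do not dominate each other and together dominate all the rest.

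When every firm has a single position we obtain the assignment game of \cite{ss71}, and there the two basic questions on stable sets have been answered. \cite{sr01} prove that the core is stable exactly when the valuation matrix has a dominant diagonal. \cite{nr13}, confirming a proposal in \cite{sh84}, prove that every assignment game has a stable set. This had been open for four decades, and it does not follow from general principles, since \cite{l68,l69} found a game with no stable set and \cite{ss69} obtained from it a market game with no stable set.

For many-to-one markets, the core is studied by \cite{k76} and \cite{so02}, and it retains the lattice structure of the one-to-one case. \cite{ans24} describe its extreme points. They also observe that a dominant diagonal is necessary but no longer sufficient for core stability, and they leave open the characterization of the matrices with a stable core. To our knowledge, the literature does not say whether these games always have a stable set.

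Our main result is that they do not, not even generically. We give a market with capacities at most four that has no stable set, and that still has none after an arbitrary small perturbation of all its valuations (Theorem~\ref{thm:open}). In other respects these markets are as well behaved as one could ask. The optimal matching is unique, and it gives every worker her most productive job and every firm its most productive workers.

The reason lies in the behavior of a large firm outside the core. Within a stable set, a firm with three positions may make no profit and pass over two cheap outside workers, but it cannot pass over three. A firm with four positions that makes little profit on one employee must make more profit on another than it could on the outside worker. The first effect makes salaries jump, and the second lets a salary cut grow as it travels from one firm to the next. Together they produce an odd cycle of dominations that survives perturbation.

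Next we show that existence already fails at the first capacity beyond the one-to-one case. For each directed graph we construct a market with zero-one valuations and capacities at most two whose stable sets are in bijection with the kernels of the graph (Theorem~\ref{thm:kernel}). Hence such a market can have any finite number of stable sets, including none, and existence is NP-hard to decide.

Finally we turn to core stability. For markets with a unique optimal matching we characterize it by a condition that can be read off the matrix (Theorem~\ref{thm:core}). For arbitrary markets no condition verifiable in polynomial time can do so, unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:hard}).

The general plan of our counterexamples is due to \cite{l68}: the core dominates all but a thin set of imputations, on which domination is cyclic. The equal payoffs forced in Lemma~\ref{lem:one} recall the symmetric solutions of \cite{b53}. For matching without transfers, \cite{e07} studies stable sets of marriage markets and \cite{w10} proves their existence and uniqueness. Recently \cite{km26} proved that the job market of \cite{kc82} has a stable set whenever the efficient matching is unique, and gave a market with complementary workers and an empty core that has none. Their solution is a different one. It is defined on outcomes that specify a matching, and two outcomes with the same matching never dominate each other. We use the classical domination between imputations, as in \cite{sr01} and \cite{nr13}, and Theorem~\ref{thm:open} shows that generic existence fails for it.

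Sections~\ref{sec:prel} and~\ref{sec:model} contain the definitions and the model. Section~\ref{sec:firm} analyzes a single firm, and Section~\ref{sec:open} proves the main theorem. Section~\ref{sec:01} deals with zero-one valuations and Section~\ref{sec:core} with core stability. Section~\ref{sec:remarks} lists some open questions. The proof of one lemma is in the Appendix.

\section{Notations and definitions}\label{sec:prel}

Let $(N,v)$ be a game with transferable utility. For a vector $z$ we write $z(S)=\sum_{i\in S}z_i$, and for a number $t$ we write $t^+=\max\{t,0\}$. An \emph{imputation} is a vector $z\in\mathbb{R}^N$ with $z(N)=v(N)$ and $z_i\ge v(\{i\})$ for all $i$. It belongs to the \emph{core} if $z(S)\ge v(S)$ for all $S\subseteq N$.

An imputation $z'$ \emph{dominates} an imputation $z$ if there is a non-empty coalition $S$ with $z'(S)\le v(S)$ and $z'_i>z_i$ for all $i\in S$. A set $V$ of imputations is a \emph{stable set} if it consists precisely of the imputations not dominated by any element of $V$. Core allocations are undominated. Therefore a stable set contains the core, and contains nothing that a core allocation dominates.

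\section{The many-to-one assignment market and game}\label{sec:model}

A market $(F,W,A,r)$ is given by finite sets $F$ of firms and $W$ of workers, a non-negative matrix $A=(a_{ij})_{i\in F,j\in W}$ and integer capacities $r_i\ge1$. A \emph{matching} is a set of firm-worker pairs in which firm $i$ appears at most $r_i$ times and each worker at most once. Pairs with $a_{ij}=0$ are never included. In the associated game on $N=F\cup W$, the worth $v(S)$ is the largest total value of a matching within $S$. We write imputations as $z=(x,y)$, where $x$ lists the profits of the firms and $y$ the salaries.

\begin{lemma}\label{lem:dom}
The imputation $(x',y')$ dominates $(x,y)$ if and only if there are a firm $i$ and a non-empty set $J$ of at most $r_i$ workers such that
\[
x_i<x'_i\le\sum_{j\in J}(a_{ij}-y'_j)\qquad\text{and}\qquad y'_j>y_j\ \text{ for all }j\in J.
\]
The set $J$ can be chosen so that all terms of the sum are positive.
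\end{lemma}
\begin{proof}
The condition gives domination via $\{i\}\cup J$. Conversely, an optimal matching of a dominating coalition splits it into unmatched agents and firms with their workers. Some part receives at most its worth under $(x',y')$. It is not an unmatched agent, since all members receive a positive payoff. Non-positive terms can be dropped from the sum.
\end{proof}

Fix an optimal matching $\mu$, and let $\mu(i)$ be the set of employees of firm $i$. Put $a_j=a_{ij}$ if $j\in\mu(i)$, and $a_j=0$ if $j$ is unemployed. At an imputation, the \emph{margin} on worker $j$ is $p_j=a_j-y_j$. For $h\notin\mu(i)$, the \emph{loss} from moving $h$ to $i$ is $d_{ih}=a_h-a_{ih}$, and the \emph{option} of $i$ on $h$ is
\[
q_{ih}=(a_{ih}-y_h)^+=(p_h-d_{ih})^+ .
\]
It is what $i$ could earn on $h$ at her current salary.

Let $P$ be the set of imputations with $0\le p_j\le a_j$ for all $j$ and $x_i=p(\mu(i))$ for all $i$. We identify an element of $P$ with its vector $p$ of margins. A firm is \emph{content} at $p\in P$ if none of its options exceeds any of its margins, where a vacant position counts as a zero margin. In these terms, the known description of the core (\citealp{so02}; \citealp[Proposition~2]{ans24}) reads as follows.

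\begin{proposition}\label{prop:core}
The core is the set of $p\in P$ at which all firms are content.
\end{proposition}

Following \cite{ans24}, the market has a \emph{dominant diagonal} if $a_{ij}\le a_j$ for all $i$ and $j$, and each $\mu(i)$ is a most valuable set of at most $r_i$ workers for $i$. Equivalently, both $p=0$ and $p=(a_j)_{j\in W}$ are in the core. In that case $a_{ih}\le a_j$ whenever $j\in\mu(i)$ and $h\notin\mu(i)$.

\section{A single firm in a stable set}\label{sec:firm}

In this section the market has a dominant diagonal, $\mu$ fills all positions, and $V$ is a stable set contained in $P$. We ask which margins and options a given firm can have at the points of $V$.

\begin{definition}
A \emph{state} of firm $i$ is a pair $(u;q)$ of margins $u_j\in[0,a_j]$, $j\in\mu(i)$, and options $q_h\in[0,a_{ih}]$, $h\notin\mu(i)$. We write $|u|$ for the sum of the margins. The state $(u';q')$ \emph{beats} $(u;q)$ if there are sets $D\subseteq\mu(i)$ and $H\subseteq W\setminus\mu(i)$ with $1\le|H|\le|D|$ such that
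\begin{gather*}
|u'|>|u|,\qquad u'(D)\le q'(H),\\
u'_j<u_j\ \text{ for } j\in\mu(i)\setminus D,\qquad 0<q'_h<q_h\ \text{ for } h\in H.
\end{gather*}
\end{definition}

Here the firm threatens to dismiss $D$, hire $H$ and retain its other employees. The conditions imply
\begin{equation}\label{eq:beat}
u(D)<u'(D)\le q'(H)<q(H).
\end{equation}
By Lemma~\ref{lem:dom}, with $J=(\mu(i)\setminus D)\cup H$, a point $p'\in P$ dominates $p\in P$ if and only if the state of some firm at $p'$ beats its state at $p$.

Call a state of $i$ \emph{safe} if it is not beaten by the state of $i$ at any point of $V$. Thus $p\in P$ belongs to $V$ if and only if all firms are in safe states at $p$. Call a state of $i$ \emph{attainable} if it occurs at some $p\in P$ at which all other firms are in safe states. States that occur in $V$ are safe, and safe attainable states occur in $V$. With \eqref{eq:beat}, this gives three rules that we use throughout.
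\begin{itemize}
\item Content states are safe, and lowering options preserves safety.
\item A state that no safe state beats is safe.
\item A state beaten by a safe attainable state is not safe.
\end{itemize}
When writing a state we omit its zero options, and $\eps$ always denotes a sufficiently small positive number.

\begin{lemma}\label{lem:one}
Let $i$ have capacity $r\in\{1,3,4\}$, let $h\notin\mu(i)$ and $0<\bar q\le\bar u\le\infty$. Call a state \emph{simple} if its margins are at most $\bar u$ and it has exactly one positive option, which is on $h$ and is at most $\bar q$. Assume that all simple states are attainable, and let $(u;q)$ be simple, with $u_1\le\dots\le u_r$.
\begin{enumerate}[(a)]
\item If $(u;q)$ is safe and $u_1<q$, then $r>1$ and $u_1=u_2$.
\item Let $r=3$. If $u_1=u_2$ and $q\le\min\{2u_1,u_3\}$, the state is safe. If the state is safe and $u\ne0$, then $|u|\ge\frac43q$, and either $u_3\ge q$ or $u$ has the form $(m,m,2m)$.
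\item Let $r=4$. If all margins are equal and $4u_1\ge q$, the state is safe. If $4u_1<q$, the state is safe if and only if $u=(0,0,0,w)$ with $w\ge\frac43q$.
\end{enumerate}
\end{lemma}

The proof is in the Appendix. The factor $\frac43$ in (c) is the amplification announced in the Introduction. The jump comes from the next lemma.

\begin{lemma}\label{lem:several}
Let $r_i=3$, $O\subseteq W\setminus\mu(i)$ and $0<\bar q\le\bar u\le\infty$. Assume that a state is attainable whenever its margins are at most $\bar u$ and its options are at most $\bar q$ on $O$ and zero elsewhere.
\begin{enumerate}[(a)]
\item A safe state with three positive options on $O$, one of them at least $\bar q$, has a margin of at least $\bar q$.
\item A state with $u=0$ is safe if it has at most two positive options, they are on $O$, and their sum is at most $\min\{\bar u,\frac43\bar q\}$.
\end{enumerate}
\end{lemma}
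\begin{proof}
Consider first a safe state $(u;\alpha,\beta)$ with two options on $O$, where $\bar q\ge\alpha\ge\beta>0$, $u\ne0$ and $u_1\le u_2\le u_3\le\bar u$. We claim that
\begin{equation}\label{eq:two}
u_3\ge\alpha\qquad\text{and}\qquad u_1\ge\beta .
\end{equation}
If $u_3<\alpha$, then $u=(m,m,2m)$ with $m>0$ by Lemma~\ref{lem:one}(b). The state is then beaten, with $D=\{1,2\}$, by
\[
(m+\eps,\,m+\eps,\,2m-\eps;\ 2m-\eps,\,3\eps).
\]
By \eqref{eq:beat}, this attainable state can be beaten only by hiring the first outside worker alone. So it is safe by Lemma~\ref{lem:one}(b), a contradiction. Hence $u_3\ge\alpha$. If $u_1<\beta$, then $u_2=u_1<u_3$ by Lemma~\ref{lem:one}(a), and the state is beaten by the content attainable state $(u_1+\eps,u_1+\eps,u_3-\eps;u_1+\eps,u_1+\eps)$. This proves \eqref{eq:two}.

In (a) we have $u\neq0$, for otherwise $(\eps,\eps,\eps;\eps,\eps,\eps)$ beats the state. Lower the options so that two remain positive and the larger equals $\bar q$. If all margins were below $\bar q$, this would contradict \eqref{eq:two}.

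In (b), suppose a safe state $(u';q')$ beats the given one. We may set its options outside $H$ to zero. A worker with zero margin cannot be retained, so $0<|u'|\le q'(H)<\min\{\bar u,\frac43\bar q\}$. Lemma~\ref{lem:one}(b) gives $|u'|\ge\frac43\min\{q'_h,\bar q\}$ for each $h\in H$. Hence all options are below $\bar q$, and $|H|=2$. But then \eqref{eq:two} gives $|u'|>q'(H)$.
\end{proof}

\section{An open set of markets without stable sets}\label{sec:open}

\begin{example}\label{ex:main}
The market has five districts, indexed by $n\in\mathbb{Z}/5\mathbb{Z}$. Each district has seven firms and fourteen workers, and $\mu$ fills all positions. Every firm values its own employees at $1000$. It values each outside worker listed in the table at $1000$ minus the loss in parentheses, and all remaining workers at zero.
\begin{center}
\small
\begin{tabular}{c|c|l|l}
firm & capacity & employees & listed outside workers (loss)\\ \hline
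$K_n$ & 1 & $k_n$ & all employees of $B_{n-1}$ (1)\\
$L_n$ & 1 & $\ell_n$ & $k_n$ (975)\\
$G_n$ & 1 & $g_n$ & $k_n$ (977), all employees of $T_n$ (720)\\
$M_n$ & 1 & $m_n$ & all employees of $S_n$ (890)\\
$S_n$ & 3 & three workers & $k_n$ (1), $\ell_n$ (1), $g_n$ (1)\\
$T_n$ & 3 & three workers & $k_n$ (200), $m_n$ (1), $m_{n+1}$ (1), $b_n$ (183)\\
$B_n$ & 4 & $b_n$ and three others & $k_n$ (240)
\end{tabular}
\end{center}
We denote this $35\times70$ matrix by $A^0$.
\end{example}

\begin{theorem}\label{thm:open}
Let $A$ be any non-negative matrix whose entries differ from those of $A^0$ by at most $10^{-4}$. With the capacities of Example~\ref{ex:main}, the market has a unique optimal matching and a dominant diagonal, and its game has no stable set.
\end{theorem}

The first two assertions are clear, since the entries on $\mu$ exceed all others. The idea for the third is the following. Suppose $G_n$ earns more than about $1$, and no more than it could earn on $k_n$. The firms $S_n$ and $T_n$ then force a low margin on $b_n$. So $B_n$ amplifies, and $k_{n+1}$ is paid less than $k_n$. At the same time $T_n$ prevents $G_{n+1}$ from earning more than about $1$. Such an allocation is dominated, via $G_{n+1}$ and $k_{n+1}$, by the corresponding allocation of the next district, and the number of districts is odd.

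We fix $A$ for the rest of the section, and first check that the lemmas of Section~\ref{sec:firm} apply.

\subsection{Attainable states}

A \emph{route} from worker $h$ to firm $i$ is a sequence $h=j_0,i_1,j_1,\dots,j_{s-1},i_s=i$ with $j_{t-1}\notin\mu(i_t)$ for $1\le t\le s$ and $j_t\in\mu(i_t)$ for $1\le t<s$. Its length is the sum of the losses $d_{i_tj_{t-1}}$ of its $s$ steps. It is \emph{indirect} if $s\ge2$, and \emph{long} if its length exceeds every $a_j$.

\begin{lemma}\label{lem:routes}
\begin{enumerate}[(a)]
\item Every route from a worker to her own firm is long.
\item Every indirect route from $h$ to $i$ is long in these cases: $i\in\{K_n,L_n,M_n,B_n\}$ and $h$ is listed for $i$; $i=G_n$ and $h\in\mu(T_n)$; $i=S_n$ and $h\in\{\ell_n,g_n\}$.
\item Every indirect route from $k_n$ to $S_n$ has length above $920$.
\end{enumerate}
\end{lemma}
\begin{proof}
Under $A^0$ all losses are at least $1$, so the length of a route under $A$ is at least $0.9998$ times its length under $A^0$. It therefore suffices to obtain, under $A^0$, the lower bound $1001$ in (a) and (b) and $921$ in (c). An unlisted step has loss $1000$, and all routes in question are indirect. So we need only consider listed steps. In terms of the employers of the workers involved, these are
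\begin{gather*}
K_n\to B_n,L_n,G_n,S_n,T_n;\qquad B_n\to K_{n+1},T_n;\qquad L_n\to S_n;\\
G_n\to S_n;\qquad S_n\to M_n;\qquad M_n\to T_n,T_{n-1};\qquad T_n\to G_n .
\end{gather*}
A closed walk either passes through all firms $K_n$ and $B_n$, and has length at least $5\cdot241$, or contains steps $S\to M$ and $T\to G$, and has length at least $890+720$. This proves (a).

In the first case of (b) the last step leaves the employer of $h$, and in the other two the first step enters $i$. Either way the route contains a closed walk.

In (c), a route without a closed walk does not begin with the step to $S_n$, so its first step costs at least $200$. It must enter $L_n$ or $G_n$. This costs at least $975$ from $k_n$, or $720$ in a later step from $T_n$.
\end{proof}

\begin{lemma}\label{lem:apply}
Let $V$ be a stable set. Then $V\subseteq P$, and for every $n$:
\begin{enumerate}[(a)]
\item At each point of $V$, the margin of each of $K_n$, $L_n$, $M_n$ is at least as large as its listed options, and that of $G_n$ is at least as large as its options on $\mu(T_n)$.
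\item Lemma~\ref{lem:one} applies to $B_n$ and $k_n$, with $\bar u=\bar q=\infty$.
\item Lemma~\ref{lem:several} applies to $S_n$ and its listed workers, with $\bar u=\infty$, $\bar q=900$.
\item Lemma~\ref{lem:several} applies to $T_n$ and its listed workers, with $\bar u=900$, $\bar q=760$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta(h,i)$ be the least length of a route from $h$ to $i$. For $\beta\in P$ define
\[
\hat\beta_j=\max\Big\{\beta_j,\ \max_{h\in W}\big(\beta_h-\delta(h,i)\big)\Big\}\qquad\text{for } j\in\mu(i).
\]
If $t\le a_h$ and $h\notin\mu(i)$, then $t-d_{ih}\le a_{ih}\le a_j$ for $j\in\mu(i)$. Applying this along a route gives $\hat\beta\in P$. All firms are content at $\hat\beta$, so it is in the core.

Take $(x,y)\in V$ and suppose $x_i<\sum_{j\in\mu(i)}p_j^+$ for some $i$. Let $\beta_j=(1-\eps)p_j^+$ on $\mu(i)$ and $\beta_j=0$ elsewhere. By Lemma~\ref{lem:routes}(a), $\hat\beta=\beta$ on $\mu(i)$. So the core allocation $\hat\beta$ dominates $(x,y)$ via $i$ and its employees with $p_j>0$, which is impossible. Hence $x_i\ge\sum_{j\in\mu(i)}p_j^+$ for all $i$. Since $x(F)=p(W)$, we get $(x,y)\in P$.

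Next, a state $(u;q)$ of firm $i$ is attainable if, for each $h$ with $q_h>0$, all indirect routes from $h$ to $i$ are longer than $d_{ih}+q_h$. Indeed, let $\beta$ equal $u$ on $\mu(i)$, $d_{ih}+q_h$ on these workers $h$, and zero elsewhere. By the assumption and Lemma~\ref{lem:routes}(a), no indirect route creates a positive option for $i$, so its options at $\hat\beta$ are exactly $q$. Lowering its margins to $u$, if necessary, leaves the other firms content. With Lemma~\ref{lem:routes} this proves (b) and (c), and (a) follows from Lemma~\ref{lem:one}(a).

For (d), take a state $(u;q)$ of $T_n$ within the stated bounds. Give the employees of $T_n$ the margins $u$, and each of its four listed workers $h$ the margin $d_{T_nh}+q_h$. Give all employees of $B_n$ the margin of $b_n$. Choose every margin not yet specified, in all districts, according to the type of the employer:
\[
K:950,\quad L:0,\quad G:200,\quad M:0,\quad S:0,\quad T:900,\quad B:182.
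\]
The margin on $k_n$ lies between $199$ and $961$, that on $b_n$ between $182$ and $944$, and those on $m_n$ and $m_{n+1}$ are below $762$. No unlisted option is positive. The firms of types $K$, $L$, $G$, $M$ and the other four firms of type $T$ are content. Each firm of type $B$ has equal margins of at least $182$ and at most one option, which is below $722$, so its state is safe by (b). Each firm of type $S$ has zero margins and two positive options with sum below $1200$, so its state is safe by (c).
\end{proof}

\subsection{The cycle of dominations}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Suppose $V$ is a stable set. We write $p(j)$ for $p_j$. Put $\theta_n=d_{S_ng_n}$ and $\lambda_n=d_{G_nk_n}$, which are within $2\cdot10^{-4}$ of $1$ and $977$. Call $p\in V$ \emph{active in district $n$} if
\[
\theta_n<p(g_n)\le p(k_n)-\lambda_n .
\]
This implies $p(k_n)>977.9$ and $p(g_n)<24$.

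\medskip\noindent\emph{Claim 1. If $p\in V$ is active in district $n$, then $p(k_{n+1})\ge p(k_n)+4$ and $p(g_{n+1})\le\theta_{n+1}$.}

\smallskip
We first show that, in any district $t$,
\begin{equation}\label{eq:switch}
p(k_t)>977.9\ \text{ and }\ p(g_t)>\theta_t\quad\Longrightarrow\quad p(m_t)>9 .
\end{equation}
By Lemma~\ref{lem:apply}(a), $p(\ell_t)>2.8$. So all three listed options of $S_t$ are positive, and the one on $k_t$ exceeds $900$. By Lemma~\ref{lem:several}(a) some margin of $S_t$ is at least $900$, and Lemma~\ref{lem:apply}(a) for $M_t$ gives \eqref{eq:switch}.

Consequently $T_n$ has a positive option on $m_n$, and its option on $k_n$ exceeds $760$. With a third positive listed option it would have a margin of at least $760$, by Lemma~\ref{lem:several}(a). That would force $p(g_n)>39$, which is false. Hence its options on $b_n$ and $m_{n+1}$ vanish:
\[
p(b_n)<183.1\qquad\text{and}\qquad p(m_{n+1})<1.1 .
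\]
The option $q$ of $B_n$ on $k_n$ satisfies $q>737.8>4\,p(b_n)$. By Lemma~\ref{lem:one}(c) some margin of $B_n$ is at least $\frac43q$. Therefore
\[
p(k_{n+1})\ge\tfrac43\big(p(k_n)-240.1\big)-1.1\ge p(k_n)+4,
\]
where the last inequality uses $p(k_n)>977.9$. Now \eqref{eq:switch} for $t=n+1$, together with $p(m_{n+1})<1.1$, gives $p(g_{n+1})\le\theta_{n+1}$.

\medskip\noindent\emph{Claim 2. If no point of $V$ is active in district $n+1$, then some $p\in V$ with $p(k_n)=979$ is active in district $n$.}

\smallskip
Define $p\in P$ by the following table. A single number is the margin on every employee of the firm, and $b_n$ has margin zero.
\[
\begin{array}{c|ccccccc}
\text{district} & K & L & G & M & S & T & B\\ \hline
n & 979 & 20 & 979-\lambda_n & 95 & 980 & 0 & (0,0,0,990)\\
n+1 & 990 & 20 & \theta_{n+1} & 0 & 0 & 0 & 190\\
\text{others} & 200 & 0 & 0 & 0 & 200 & 200 & 0
\end{array}
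\]
No unlisted option is positive, and all firms are content except the following six. Their positive options are given up to an error of $2\cdot10^{-4}$.
\begin{itemize}
\item $B_n$ has the option $739$ and $B_{n+1}$ has the option $750$. Both states are safe by Lemma~\ref{lem:one}(c), since $\frac43\cdot740<990$ and $751<4\cdot190$.
\item $T_n$ has options $779$ and $94$, $T_{n+1}$ has options $790$ and $7$, and $S_{n+1}$ has options $989$ and $19$. The option of $S_{n+1}$ on $g_{n+1}$ is exactly zero. These three states are safe by Lemma~\ref{lem:several}(b).
\item $G_{n+1}$ has margin $\theta_{n+1}$, and its only positive option is on $k_{n+1}$. A point of $V$ that beats this state would be active in district $n+1$. So the state is safe.
\end{itemize}
Hence $p\in V$, and $p$ is active in district $n$.

\medskip
Let $\kappa_n$ be the infimum of $p(k_n)$ over the points of $V$ that are active in district $n$, with $\kappa_n=\infty$ if there are none. Let $p\in V$ be active in district $n$ and $p'\in V$ in district $n+1$. By Claim~1, $p'(g_{n+1})>\theta_{n+1}\ge p(g_{n+1})$. As $p'$ does not dominate $p$ via $\{G_{n+1},k_{n+1}\}$, we must have $p'(k_{n+1})\ge p(k_{n+1})\ge p(k_n)+4$. In particular, $\kappa_{n+1}\ge\kappa_n+4>981$ whenever $\kappa_n$ is finite. With Claim~2 we obtain
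\[
\kappa_{n+1}=\infty\ \Longrightarrow\ \kappa_n\le979,\qquad\qquad \kappa_{n+1}\le979\ \Longrightarrow\ \kappa_n=\infty .
\]
The five numbers cannot all be finite, because they would increase around the cycle. Say $\kappa_0=\infty$. Then $\kappa_4\le979$, $\kappa_3=\infty$, $\kappa_2\le979$, $\kappa_1=\infty$ and $\kappa_0\le979$, a contradiction.
\end{proof}

\section{Markets with zero-one valuations}\label{sec:01}

In this section $a_{ij}\in\{0,1\}$, and we say that $i$ \emph{accepts} $j$ if $a_{ij}=1$. We assume that $\mu$ fills all positions and employs all workers, so $p_j=1-y_j$. The \emph{uniform allocations}, given by $p_j=t$ and $x_i=r_it$ for some $t\in[0,1]$, are in the core.

At an imputation, let $\pi_i$ be the $r_i$-th largest margin among the workers accepted by $i$, and let $X_t=\{j:p_j>t\}$. For $X\subseteq W$, let $\rho(X)$ be the total capacity of the firms $i$ that accept at least $r_i$ members of $X$.

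\begin{lemma}\label{lem:uniform}
An imputation is dominated by no uniform allocation if and only if $x_i\ge r_i\pi_i$ for all $i$. If $\rho(X)\ge|X|$ for all $X\subseteq W$, these imputations are exactly the payoff vectors with $p\in[0,1]^W$, $x_i=r_i\pi_i$ for all $i$, and $\rho(X_t)=|X_t|$ for all $t\in[0,1)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:dom}, the uniform allocation at level $t$ dominates through firm $i$ exactly when $x_i<r_it$ and $t<\pi_i$. This gives the first assertion. For the second, such an imputation satisfies
\[
p(W)=x(F)\ge\sum_{i}r_i\pi_i^+=\int_0^1\rho(X_t)\,dt\ge\int_0^1|X_t|\,dt=\sum_jp_j^+ .
\]
Equality must hold throughout, and the integrands are right-continuous step functions. The same chain gives the converse.
\end{proof}

Let $\Gamma$ be a finite non-empty digraph without loops, and say that $\beta$ \emph{attacks} $\alpha$ if there is an arc from $\beta$ to $\alpha$. A \emph{kernel} of $\Gamma$ is a set $Q$ that consists precisely of the vertices not attacked by any member of $Q$. (This notion is unrelated to the kernel of a game.)

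\begin{theorem}\label{thm:kernel}
From $\Gamma$ one can construct, in polynomial time, a market with zero-one valuations, capacities at most two and a dominant diagonal, whose stable sets are in bijection with the kernels of $\Gamma$.
\end{theorem}
\begin{proof}
The agents form teams $B,E,M,K$ and $G_\alpha,H_\alpha$ for each vertex $\alpha$. We attach to the teams the variables $b,e,m,k,g_\alpha,h_\alpha$. Each team has two firms of capacity one, possibly some firms of capacity two, and as many workers as positions. Every firm accepts all workers of its own team. For each of the inequalities
\begin{equation}\label{eq:order}
\begin{gathered}
b\le e,\qquad b\le g_\alpha\le m,\qquad b\le h_\alpha\le m,\qquad m\le k,\\
g_\alpha\le h_\beta\quad\text{whenever $\beta$ attacks $\alpha$},
\end{gathered}
\end{equation}
the firms of capacity one in the team on the right also accept one worker of the team on the left. The firms of capacity two are given by the columns below. Each also accepts one worker from every team named under it.
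\[
\begin{array}{l|c|c|c|c|c}
\text{team of the firm} & B & B & E & M & G_\alpha\\ \hline
\text{other teams} & E,\,M & \text{all }G_\alpha & K,\,B & K & H_\alpha
\end{array}
\]

\smallskip\noindent\emph{Step 1: reduction to one variable per team.}
A team with one worker in $X$ contributes at least $2$ to $\rho(X)$, and a team with more contributes its whole capacity. So $\rho(X)\ge|X|$, with equality exactly when $X$ is the set of workers of some teams and no firm of another team is counted. By Lemma~\ref{lem:uniform}, the imputations not dominated by a uniform allocation are as follows. The workers of each team have a common margin in $[0,1]$, which we take as the value of its variable. Each firm earns that margin per position. The variables satisfy \eqref{eq:order} and
\begin{equation}\label{eq:excl}
\min\{e,m\}=b,\qquad g_\alpha>b\ \text{ for at most one }\alpha .
\end{equation}
Call these imputations \emph{admissible}. Since the uniform allocations are admissible and undominated, the stable sets of the game are those of the domination relation restricted to admissible imputations.

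In a domination between admissible imputations the firm uses no worker of its own team, because their payoffs move in opposite directions. By \eqref{eq:order} it must have capacity two. A firm of $B$ cannot use two workers: by \eqref{eq:excl} one of them has margin $b$, and her new margin would be below $b<b'$. The firm of $E$ cannot use the worker of $B$ alone, since $b'\le e'$. So the primed imputation dominates the unprimed one exactly in the following cases:
\begin{enumerate}[(D1)]
\item $b<b'$ and $2b'\le t'<t$, where $t$ is one of $e,m,g_\alpha$;
\item $e<e'$ and $2e'\le k'<k$;
\item $e<e'$, $2e'\le k'+b'$, $k'<k$ and $b'<b$;
\item $m<m'$ and $2m'\le k'<k$;
\item $g_\alpha<g'_\alpha$ and $2g'_\alpha\le h'_\alpha<h_\alpha$ for some $\alpha$.
\end{enumerate}

\noindent\emph{Step 2: reduction to \textup{(D5)}.}
Consider the sets of admissible imputations
\begin{align*}
V_0&=\{m=b,\ e\le2b,\ k\le2b,\ k+b\le2e\},\\
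R&=\{b=e=0,\ k\le2m\}.
\end{align*}
On $V_0$ all $g_\alpha$ and $h_\alpha$ equal $b$, and inspection of (D1)--(D5) shows that no admissible imputation dominates a point of $V_0$. Moreover, $V_0$ dominates every admissible point outside $V_0\cup R$:
\begin{itemize}
\item If $e>2b$, use (D1) with $b'=m'=k'=b+\eps$ and $e'=2b'$.
\item If $k>2m$, use (D4) with $b'=m'=m+\eps$ and $e'=k'=2b'$.
\item Otherwise $b>0$. Either $m>b$, so that $e=b<k$, or $m=b$ and $2e<k+b\le3b$. In both cases $2e<b+\min\{k,2b\}$. Use (D3) with $b'=m'=(1-\eps)b$, $k'=(1-\eps)\min\{k,2b\}$ and $2e'=k'+b'$.
\end{itemize}
No point of $V_0\cup R$ has $0<2b'\le m'$ or $0<2e'\le k'$, and no point of $V_0$ has $0<2g'_\alpha\le h'_\alpha$. It follows that a point of $R$ can be dominated from $V_0\cup R$ only by another point of $R$, through (D5). Thus the stable sets of the game are the sets $V_0\cup V_1$, where $V_1$ is a stable set of $R$ under (D5).

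\smallskip\noindent\emph{Step 3: kernels.}
By \eqref{eq:order} and \eqref{eq:excl}, every point of $R$ satisfies
\begin{equation}\label{eq:attack}
g_\alpha>0\quad\Longrightarrow\quad g_\beta=0<h_\beta\ \text{ for all attackers $\beta$ of $\alpha$}.
\end{equation}
For $0<s\le\frac12$, let $z_\alpha(s)\in R$ have $g_\alpha=s$, $h_\alpha=m=k=2s$, $h_\beta=s$ for the attackers $\beta$ of $\alpha$, and all other variables zero. Within $R$, it is dominated exactly by the points with $0<2g'_\beta\le h'_\beta<s$ for some attacker $\beta$. The points $z_\alpha(s)$ together dominate exactly the points of $R$ with $h_\alpha>2g_\alpha$. For a set $Q$ of vertices put
\[
R_Q=\{z\in R: h_\alpha\le2g_\alpha\text{ for all }\alpha\in Q\}.
\]

Let $V_1$ be stable in $R$. Let $Q$ be the set of $\alpha$ such that $V_1$ has a point with $0<2g_\alpha\le h_\alpha$, and let $Q_0\subseteq Q$ consist of those $\alpha$ for which $h_\alpha$ can be arbitrarily small at such points. If $\alpha\in Q$, then no attacker of $\alpha$ is in $Q_0$, by \eqref{eq:attack}. If no attacker of $\alpha$ is in $Q_0$, then $z_\alpha(s)\in V_1$ for small $s$, so $\alpha\in Q_0$. Hence $Q=Q_0$, and $Q$ is a kernel. For $\alpha\in Q$, no attacker is in $Q$, so all the points $z_\alpha(s)$ lie in $V_1$. Therefore $V_1$ dominates exactly $R\setminus R_Q$, and $V_1=R_Q$.

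Conversely, let $Q$ be a kernel. Then $R_Q$ contains $z_\alpha(s)$ for all $\alpha\in Q$, so it dominates $R\setminus R_Q$. Each $\alpha\notin Q$ has an attacker in $Q$, so $g_\alpha=0$ on $R_Q$ by \eqref{eq:attack}. Hence there is no domination within $R_Q$, and $R_Q$ determines $Q$.
\end{proof}

A directed triangle has no kernel, the complete digraph on $s$ vertices has $s$ kernels, and deciding whether a digraph has a kernel is NP-complete \citep{c73}. This gives the following.

\begin{corollary}
Among markets with zero-one valuations and capacities at most two, there is one with $27$ firms and $34$ workers that has no stable set, and for every $s\ge1$ there is one with exactly $s$ stable sets. Deciding whether such a market has a stable set is NP-hard.
\end{corollary}

\section{Stability of the core}\label{sec:core}

We return to general valuations, and call a firm \emph{large} if $r_i\ge2$. In the example of an unstable core given by \cite{ans24}, a firm with two positions has a small positive value for the employee of the other firm. When the optimal matching is unique, such an entry always destroys core stability, and it is the only new obstacle. We use the theorem of \cite{sr01} that a one-to-one assignment game with a dominant diagonal has a stable core.

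\begin{theorem}\label{thm:core}
Let $\mu$ be the unique optimal matching of a many-to-one assignment market. The core is a stable set if and only if the market has a dominant diagonal and $a_{ih}=0$ for every large firm $i$ and every $h\notin\mu(i)$. The condition is sufficient also when $\mu$ is not unique.
\end{theorem}
\begin{proof}
Assume the condition, and let $(x,y)$ be an imputation outside the core. Suppose first that $x_i<\sum_{j\in\mu(i)}p_j^+$ for a large firm $i$. Define $p'\in P$ by $p'_j=(1-\eps)p_j^+$ on $\mu(i)$ and $p'_j=a_j$ elsewhere. All firms are content at $p'$, and $p'$ dominates $(x,y)$ via $i$ and its employees with $p_j>0$.

Otherwise, replace each large firm by one firm per position, which values only the worker in that position, if there is one. Divide the payoff of the large firm so that the position of $j$ receives at least $p_j^+$. The new market is one-to-one and has a dominant diagonal. Splitting firms does not change the worth of any original coalition, so merging positions maps core allocations to core allocations. Hence the divided imputation is outside the core of the new game, and a core allocation dominates it via a firm-worker pair. By our division, that firm is not a position of a large firm. The merged core allocation then dominates $(x,y)$ via the same pair.

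Conversely, let the core be stable. By Lemma~\ref{lem:dom}, no point of $P$ dominates $p=0$ or $p=(a_j)_j$. So both are in the core and the diagonal is dominant, as noted by \cite{ans24}. Suppose some large firm $i$ has $a_{ih}>0$ with $h\notin\mu(i)$. Let $\delta$ be the least loss $d_{ih}$ over all such pairs, and let $Y$ be the set of workers in the pairs that attain it.

Draw an arc of length $d_{ih}\ge0$ from $h$ to $j\ne h$ whenever a firm $i$ of capacity one employs $j$ and $a_{ih}>0$. A cycle of length zero would give a second optimal matching. So there is $k\in Y$ from which no other member of $Y$ is at distance zero. Define
\[
p_j=\big(\delta+\eps-\operatorname{dist}(k,j)\big)^+ ,
\]
where the distance is infinite if there is no path. Since $\delta<a_k$ we have $p_k\le a_k$, and the bound $p_j\le a_j$ propagates along arcs by the dominant diagonal. Thus $p\in P$, and all firms of capacity one are content.

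If $i$ is large, $h\notin\mu(i)\cup\{k\}$ and $a_{ih}>0$, then $\operatorname{dist}(k,h)+d_{ih}>\delta$. So a large firm can have a positive option only on $k$. At least one does, and every such firm has all margins zero, since no arc enters its employees. Hence $p$ is not in the core.

Let a core allocation $p'$ dominate $p$ via $i$ and $J$, chosen as in the last sentence of Lemma~\ref{lem:dom}. Then $i$ is not content at $p$, so it is one of these large firms, and $J=\{k\}$. Thus $0<x'_i\le q'_{ik}$. But $i$ is content at $p'$, so $x'_i\ge r_iq'_{ik}\ge2q'_{ik}$, a contradiction.
\end{proof}

With several optimal matchings the salaries of different workers can be tied throughout the core, and a large firm may be able to replace several employees at once. This turns core stability into a hard combinatorial property.

\begin{theorem}\label{thm:hard}
Deciding whether the core is a stable set is coNP-hard, even for zero-one valuations and capacities at most two.
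\end{theorem}
\begin{proof}
It is NP-complete to decide whether a graph has a cut with at least $\kappa\ge1$ edges \citep{gjs76}. Replace each edge by two opposite arcs, and let $c(Q)$ be the number of arcs leaving the vertex set $Q$. We may assume that $\kappa$ is at most the number of arcs. Let $n$ be one more than the number of arcs.

For each vertex $\alpha$, and for two further indices $\alpha=\top,\bot$, take a group of $n$ firms of capacity one and a set $W_\alpha$ of $n$ workers. For each arc $e$ take a group with one firm of capacity two and a set $W_e$ of two workers. Every firm accepts the workers of its own group and all of $W_\bot$. All firms of $\top$, and $\kappa$ of the firms of $\bot$, accept everybody. For each arc $e=(\alpha,\beta)$, the firms of $\alpha$ accept $W_e$, and the firm of $e$ accepts one worker $w_e\in W_\beta$. The workers $w_e$ are distinct.

Match within groups, and let $j\in W_\bot$ be employed by a firm that accepts everybody. By Proposition~\ref{prop:core}, in the core $p_j$ is both the largest and the smallest margin. So the core consists of the uniform allocations. We write $\rho(X)-|X|$ as a sum of one term per group. Only arcs can have negative terms. Such a term equals $-1$, and it occurs exactly when the firm of $e$ accepts a single member of $X$ and she is in $W_e$.

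Suppose $c(Q)\ge\kappa$. Let $X$ consist of $W_\top$, the sets $W_\alpha$ with $\alpha\in Q$, and one worker of $W_e$ for each arc $e$ leaving $Q$. Then $\rho(X)-|X|=\kappa-c(Q)\le0$. Hence there is an imputation whose margins are $1$ on $X$ and $0$ elsewhere, with $x_i\ge r_i\pi_i$ for all $i$. It is outside the core, and by Lemma~\ref{lem:uniform} the core does not dominate it.

Suppose instead that $c(Q)<\kappa$ for all $Q$, and let $X\ne\emptyset$ satisfy $\rho(X)\le|X|$. Assume that $X$ misses $W_\bot$, so the term of $\bot$ is $\kappa$. Let $Q$ be the set of vertices $\alpha$ such that $X$ meets $W_\alpha$. No term can equal $n$, so every arc $e$ with a negative term has its tail in $Q$. If its head $\beta$ is also in $Q$, the missing worker $w_e$ adds $1$ to the term of $\beta$. Hence $\rho(X)-|X|\ge\kappa-c(Q)>0$, a contradiction. So $X$ meets $W_\bot$. Then no term is negative and all must vanish, which gives $W_\bot\subseteq X$ and then $X=W$. Thus $\rho(X)>|X|$ for all $X\ne\emptyset,W$. By Lemma~\ref{lem:uniform} the core dominates every other imputation.
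\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Many-to-one assignment markets keep the competitive structure of the one-to-one model, but not its theory of stable sets. A unique optimal matching and a dominant diagonal, which make the core of a one-to-one game stable, do not even guarantee that a stable set exists. Since only the coalitional function matters, our counterexamples are also counterexamples for the buyer-seller market of \cite{k76}, for many-to-many assignment games, and for the coalitional games of job markets with gross substitutes.

We have not tried to minimize the number of agents. The markets of Theorem~\ref{thm:kernel} have capacities at most two but rely on ties, while those of Theorem~\ref{thm:open} are robust but use firms of capacity four. We do not know whether almost all markets with capacities at most two, or at most three, have a stable set. Existence is also open for markets with a single large firm.

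\appendix
\section{Appendix: proof of Lemma~\ref{lem:one}}

Suppose $(u';q')$ has its only positive option on $h$ and beats a simple state $(u;q)$. Each of its margins is lower than before or at most $q'$, so it is simple too. For the same reason, and because $q\le a_{ih}\le a_j$, the vectors constructed below respect the bounds $a_j$. By the rules of Section~\ref{sec:firm}, \emph{a simple state is safe if and only if no safe simple state beats it}.

All states below are simple. In each proof of safety we suppose that a safe $(u';q')$ beats the given state by dismissing $D$, and we denote its margins in increasing order by $u'_{(1)},u'_{(2)},\dots$ For $r=3$, fourth coordinates are deleted and the alternative $u_3=u_4$ does not arise.

\medskip\noindent\emph{Step 1: part (a).}
If $u_1<q$ and the least margin is attained only once, the state is beaten by the content state with $u'_1=q'=u_1+4\eps$ and $u'_j=u_j-\eps$ for $j>1$. From now on $r\in\{3,4\}$.

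\medskip\noindent\emph{Step 2: if $u_1=u_2$ and $q\le\min\{2u_1,u_3\}$, the state is safe.}
By \eqref{eq:beat} we may assume $D=\{1\}$, so $u'_2<u_1<u'_1\le q'$. By Step~1 some $j\ge3$ has $u'_j\le u'_2<u_1$. The firm loses more than $q-u_1$ on $j$ and gains less than $q-u_1$ on worker $1$. This contradicts $|u'|>|u|$.

\medskip\noindent\emph{Step 3: a safe state with $u_1<q$ has $2u_1\ge\min\{u_3,q\}$. If also $u_3<q$, then $u_3=2u_1$ or $u_3=u_4$.}
We have $u_1=u_2$. If $2u_1<\min\{u_3,q\}$, the state is beaten by
\[
(u_1+2\eps,\,u_1+2\eps,\,u_3-\eps,\,u_4-\eps;\ 2u_1+4\eps).
\]
If $u_3<\min\{2u_1,u_4,q\}$, it is beaten by
\[
(u_1-\eps,\,u_1-\eps,\,u_3+4\eps,\,u_4-\eps;\ u_3+4\eps).
\]
Both are safe by Step~2.

\medskip\noindent\emph{Step 4: for $r=4$ and $m\le w$, the state $(m,m,w,w;q)$ is safe if $q\le2m$, and not safe if $q>2m$ and $m<w$.}
Let $q\le2m$. Then $D$ is a single worker, so $u'_{(1)}<m<q'$ and $u'_{(3)}<w$. By Step~1, $u'_{(2)}<m$. So $|u'|>|u|$ forces $u'_{(4)}>w$. This is the margin on the dismissed worker, and hence $u'_{(3)}<u'_{(4)}\le q'$. Step~3 gives $u'_{(3)}=2u'_{(1)}$, and $|u'|=2u'_{(3)}+u'_{(4)}<2w+2m$, a contradiction. If $q>2m$ and $m<w$, the state is beaten by the safe state $(m+2\eps,m+2\eps,w-\eps,w-\eps;2m+4\eps)$.

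\medskip\noindent\emph{Step 5: for $m>0$ and $w\ge2m$, the state $(m,m,2m,w;q)$ is safe if $q=3m\le w$, and not safe if $q>3m$.}
Let $q=3m\le w$. By \eqref{eq:beat}, $D$ is $\{1\}$, $\{2\}$, $\{3\}$ or $\{1,2\}$. The three smallest entries of $u'$ add up to more than $4m$; for $r=4$ this holds because all entries are below $w$.

We claim that $u'_{(1)}<q'$ and $u'_{(3)}\le q'$. If $D=\{1\}$, then $u'_2<m<u'_1\le q'$, and Step~1 gives $u'_{(3)}\le u'_1$. The case $D=\{2\}$ is symmetric. In the other cases $q'>2m$, so $u'_1,u'_2,u'_3\le q'$, strictly for a retained worker.

By Steps~1 and~3 the three smallest entries add up to at most $4u'_{(1)}$. So $u'_{(1)}>m$, which forces $D=\{1,2\}$. From $u'_1+u'_2<3m$ we see that $u'_1,u'_2,u'_3$ are all below $2m$, with sum below $5m$. For $r=4$ this gives $u'_4>w-m\ge2m$. Thus $u'_{(3)}$ is smaller than each of $2u'_{(1)}$, $u'_{(4)}$ and $q'$, contrary to Step~3.

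Now let $q>3m$. If $r=3$ or $w>3m$, put $m'=m+\eps$. The state is beaten, with $D=\{1,2\}$, by $(m',2m',m',w-\eps;3m')$, which we have just shown to be safe. If $r=4$ and $w\le3m$, it is beaten by
\[
\big(\tfrac32m+2\eps,\,\tfrac32m+2\eps,\,2m-\eps,\,2m-\eps;\ 3m+4\eps\big),
\]
which is safe by Step~4.

\medskip\noindent\emph{Step 6: part (b).}
The first assertion is Step~2. Take a safe state with $r=3$ and $u\ne0$. If $u_3\ge q$, then $2u_1\ge q$ by Step~3, so $|u|\ge2q$. Otherwise $u=(m,m,2m)$ with $m>0$ by Step~3, and $q\le3m=\frac34|u|$ by Step~5.

\medskip\noindent\emph{Step 7: the state $(m,m,m,m;q)$ is safe if $q\le4m$.}
Since $u'(D)\le q'<4m<|u'|$, some worker is retained. So $u'_{(1)}<m<q'$ and $u'_{(4)}>m$. All entries of $u'$ are at most $q'$, and those above $m$ belong to dismissed workers. If $u'_{(3)}=u'_{(4)}$, then $q'\ge2u'_{(4)}>2u'_{(1)}$, contrary to Steps~1 and~4. Otherwise, by Step~3, the entries are $m',m',2m',w'$ with $2m'<w'\le q'$. Here $m'>0$ because $|u'|>q'$, so $q'\le3m'$ by Step~5. Then $4m<|u'|\le7m'$, so $2m'>m$ and $u'(D)\ge2m'+w'>4m'>q'$, a contradiction.

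\medskip\noindent\emph{Step 8: the rest of part (c).}
By Steps~1, 3, 4 and~5,
\begin{equation}\label{eq:high}
\text{a safe state with $q>3u_1$ has equal margins or three zero margins.}
\end{equation}
Let $4u_1<q$. If all margins equal $m$, the state is beaten by the one with margins $m+\eps$ and option $4(m+\eps)$. If $u=(0,0,0,w)$ with $0<w<\frac43q$, it is beaten, with $D=\{1,2,3\}$, by the state with margins $m'=\frac14w+\eps$ and option $3m'$. Both are safe by Step~7.

It remains to show that $(0,0,0,w;q)$ is safe for $w\ge\frac43q$. Here $D=\{1,2,3\}$, $0<u'(D)\le q'$ and $|u'|>\frac43q'$. So $u'_4>\frac13q'\ge u'_{(1)}$. Thus the entries of $u'$ are not all equal, and at least two are positive. By \eqref{eq:high}, $u'_{(1)}=\frac13q'$. Then $u'_1=u'_2=u'_3=\frac13q'<u'_4$, contrary to Step~3. \qed

\begin{thebibliography}{99}

\bibitem[Atay et~al.(2024)]{ans24}
Atay, A., M.~N\'u\~nez, and T.~Solymosi (2024), ``A many-to-one job market: more about the core and the competitive salaries.'' arXiv:2404.04847.

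\bibitem[Bott(1953)]{b53}
Bott, R. (1953), ``Symmetric solutions to majority games.'' In \emph{Contributions to the Theory of Games II}, 319--323, Princeton University Press.

\bibitem[Chv\'atal(1973)]{c73}
Chv\'atal, V. (1973), ``On the computational complexity of finding a kernel.'' Report CRM-300, Centre de Recherches Math\'ematiques, Universit\'e de Montr\'eal.

\bibitem[Ehlers(2007)]{e07}
Ehlers, L. (2007), ``Von Neumann--Morgenstern stable sets in matching problems.'' \emph{Journal of Economic Theory}, 134, 537--547.

\bibitem[Garey et~al.(1976)]{gjs76}
Garey, M.~R., D.~S. Johnson, and L.~Stockmeyer (1976), ``Some simplified NP-complete graph problems.'' \emph{Theoretical Computer Science}, 1, 237--267.

\bibitem[Kaneko(1976)]{k76}
Kaneko, M. (1976), ``On the core and competitive equilibria of a market with indivisible goods.'' \emph{Naval Research Logistics Quarterly}, 23, 321--337.

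\bibitem[Karmokar and Mishra(2026)]{km26}
Karmokar, M. and D.~Mishra (2026), ``von Neumann-Morgenstern stable sets in job matching problems.'' arXiv:2611.00708.

\bibitem[Kelso and Crawford(1982)]{kc82}
Kelso, A.~S. and V.~P. Crawford (1982), ``Job matching, coalition formation, and gross substitutes.'' \emph{Econometrica}, 50, 1483--1504.

\bibitem[Lucas(1968)]{l68}
Lucas, W.~F. (1968), ``A game with no solution.'' \emph{Bulletin of the American Mathematical Society}, 74, 237--239.

\bibitem[Lucas(1969)]{l69}
Lucas, W.~F. (1969), ``The proof that a game may not have a solution.'' \emph{Transactions of the American Mathematical Society}, 137, 219--229.

\bibitem[N\'u\~nez and Rafels(2013)]{nr13}
N\'u\~nez, M. and C.~Rafels (2013), ``Von Neumann--Morgenstern solutions in the assignment market.'' \emph{Journal of Economic Theory}, 148, 1282--1291.

\bibitem[Shapley and Shubik(1969)]{ss69}
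Shapley, L.~S. and M.~Shubik (1969), ``On market games.'' \emph{Journal of Economic Theory}, 1, 9--25.

\bibitem[Shapley and Shubik(1971)]{ss71}
Shapley, L.~S. and M.~Shubik (1971), ``The assignment game I: The core.'' \emph{International Journal of Game Theory}, 1, 111--130.

\bibitem[Shubik(1984)]{sh84}
Shubik, M. (1984), \emph{A Game-Theoretic Approach to Political Economy}. MIT Press.

\bibitem[Solymosi and Raghavan(2001)]{sr01}
Solymosi, T. and T.~E.~S. Raghavan (2001), ``Assignment games with stable core.'' \emph{International Journal of Game Theory}, 30, 177--185.

\bibitem[Sotomayor(2002)]{so02}
Sotomayor, M. (2002), ``A labor market with heterogeneous firms and workers.'' \emph{International Journal of Game Theory}, 31, 269--283.

\bibitem[von Neumann and Morgenstern(1944)]{vnm44}
von Neumann, J. and O.~Morgenstern (1944), \emph{Theory of Games and Economic Behavior}. Princeton University Press.

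\bibitem[Wako(2010)]{w10}
Wako, J. (2010), ``A polynomial-time algorithm to find von Neumann--Morgenstern stable matchings in marriage games.'' \emph{Algorithmica}, 58, 188--220.

\end{thebibliography}
\end{document}
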